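\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bs}{\boldsymbol}
\newcommand{\veu}{\bs u}
\newcommand{\vew}{\bs w}
\newcommand{\ven}{\bs n}
\newcommand{\vee}{}
\newcommand{\be}{\bs e}
\newcommand{\bV}{\bs V}
\newcommand{\bW}{\bs W}
\newcommand{\bD}{\bs D}
\newcommand{\bS}{\bs S}
\newcommand{\bJ}{\bs J}
\newcommand{\bphi}{\bs\phi}
\newcommand{\bsig}{\bs\sigma}
\newcommand{\btau}{\bs\tau}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
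\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Recovery of the friction law on a fault]{Stable Recovery of the Friction Law on a Fault from First Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse problem of determining the constitutive law of friction on a fault from the elastic waves of one rupture. The law depends on the slip rate and a state variable through finitely many unknown functions of one variable. The medium, the fault, the load and the initial state are given. Under a non-degeneracy condition on the first arrivals, measurements on an arbitrarily small open set determine these functions with H\"older stability. The stability is Lipschitz if the state equation is known and the rupture does not linger at any level. For one unknown function, a single component of a single seismogram already gives H\"older stability.
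\end{abstract}

\maketitle

\section{Introduction}

How an earthquake starts, grows and stops is decided by the law of friction on the fault. Laboratory experiments lead to laws that depend on the slip rate and on a state variable \cite{Di,Ru}, and one would like to read such a law from the seismograms of a natural rupture. Ide and Takeo \cite{IT} did this numerically for the Kobe earthquake, and adjoint methods for rate-and-state parameters are developed in \cite{SAD}. The resolution of these inversions is in doubt. Guatteri and Spudich \cite{GS} found very different weakening laws with practically the same band-limited records. In the simulations of Cruz-Atienza, Olsen and Dalguer \cite{COD}, the signature of the weakening is lost a short distance from a subshear rupture, although the Mach waves of a supershear rupture carry it far \cite{CO}.

De Hoop, Lassas, Lu and Oksanen \cite{DLLO1} recovered the slip and the friction force by quantitative unique continuation, and posed the problem of recovering the parameter functions of the friction law from one earthquake. In \cite{DLLO2} they treated the Tresca model with a friction coefficient that is an arbitrary Lipschitz function of space and time. On a slipping fault they determined it with an error $(\log|\log\varepsilon_0|)^{-c}$, where $\varepsilon_0$ is the error in the data. Burman, Kn\"oller, Oksanen and Rupp \cite{BKOR} proved a Lipschitz estimate for the linearization of a static scalar model in which the friction threshold lies in a finite-dimensional space. For an unknown nonlinear boundary law in electrostatics, Alessandrini and Sincich \cite{AS} obtained logarithmic stability. All of these results rest on unique continuation.

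We show that the friction \emph{law} can be recovered with Lipschitz or H\"older stability, with no finite-dimensional constraint and with no use of unique continuation. Suppose, for instance, that the friction is a function of the slip. Its value at a slip $s$ is radiated from the moving curve on which the slip equals $s$. Where this curve moves slowly, the high frequencies are evanescent. But at the point from which the signal reaches a given station first, the curve necessarily moves at least as fast as P waves. So each value of the law arrives along a ray, before any larger value can interfere.

\medskip
Let $M\subset\R^3$ be a bounded domain with smooth boundary. The fault $\ol\Sigma\subset M$ is a compact embedded smooth surface with boundary, with interior $\Sigma$ and unit normal $\ven$. Put $\Omega=M\setminus\ol\Sigma$. The density $\rho$ and the Lam\'e parameters $\lambda,\mu$ are smooth on $\R^3$ and constant outside a compact set, with $\rho,\mu,3\lambda+2\mu>0$. The stress is $\bsig(\veu)=\mathsf C\bs\varepsilon(\veu)=2\mu\bs\varepsilon(\veu)+\lambda(\dv\veu)I$, and the wave speeds are $c_P=((\lambda+2\mu)/\rho)^{1/2}$ and $c_S=(\mu/\rho)^{1/2}$. We write $[\,\cdot\,]$ for the value on the side into which $\ven$ points (the positive side) minus the value on the other side. A subscript $\tau$ denotes the tangential part.

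Let $\bV=[\p_t\veu]_\tau$ be the slip rate, $v=|\bV|$, and let $\btau$ be the shear traction on the fault. We impose the Tresca condition with a friction force $g=\mathscr F|F_n|$ that depends on $v$ and on a state $\theta$:
\begin{equation}\label{friction}
|\btau|\le g(x,t,v,\theta),\qquad \btau\cdot\bV=g(x,t,v,\theta)\,v,\qquad \p_t\theta=G(x,t,v,\theta).
\end{equation}
Here $\mathscr F$ is the friction coefficient and $F_n$ is a given normal stress. The elastic wave equation is taken in the weak form
\begin{equation}\label{weak}
\int_\Omega\big(\rho\,\p_t^2\veu\cdot\bphi+\bsig(\veu):\bs\varepsilon(\bphi)\big)+\int_\Sigma\btau\cdot[\bphi]=\langle\Upsilon(t),\bphi\rangle,\qquad\bphi\in\cV .
\end{equation}
The \emph{load} $\Upsilon$ collects the prestress and the applied forces. We allow two choices of $\cV$. In Case I, $\cV=H^1(\Omega;\R^3)$, so that the normal stress on the fault is prescribed as in \cite{DLLO2}. In Case II, $\cV$ is the subspace where $[\bphi]\cdot\ven=0$, so that the fault does not open.

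Fix a closed rectangle $\mathcal K=[0,v_{\max}]\times[\theta_-,\theta_+]$, where infinite endpoints are allowed. A \emph{solution} is a pair
\[
\veu\in H^1(0,T;\cV)\cap H^2(0,T;L^2(\Omega)),\qquad\theta\in H^1(0,T;L^2(\Sigma)),
\]
with $(v,\theta)\in\mathcal K$, which satisfies \eqref{friction} and \eqref{weak} almost everywhere for some tangential $\btau\in L^2$. The direct problem is discussed in Remark \ref{rem-direct}.

We consider laws of the form
\begin{equation}\label{law}
g=g_0+\sum_{j\in I_1}b_j\,f_j(Z_j),\qquad G=G_0+\sum_{j\in I_2}b_j\,f_j(Z_j).
\end{equation}
The index sets $I_1,I_2$ are finite and disjoint, and $g_0,G_0,b_j,Z_j$ are known smooth functions of $(x,t,v,\theta)$. The unknown is the family $f=(f_j)$ of functions on $\R$. For example,
\[
\mathscr F=f_1(v)+f_2(\theta),\qquad\p_t\theta=f_3(v\theta)
\]
is a rate-and-state law whose direct effect, state effect and evolution law are all unknown. If $G=v$ and $\theta(\cdot,0)=0$, then $\theta$ is the slip and $f_2$ is a slip-weakening curve. Given $c_0,\Lambda>0$, we call $f$ \emph{admissible} if, on $\ol\Sigma\times[0,T]\times\mathcal K$,
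\begin{equation}\label{admissible}
\|f_j\|_{C^2(\R)}\le\Lambda,\quad g\ge0,\quad\p_vg\ge c_0,\quad|\nabla_{v,\theta}g|+|\nabla^2_{v,\theta}g|+|\nabla_{v,\theta}G|\le\Lambda .
\end{equation}
If $I_2\ne\emptyset$ we also require $|\p_\theta g|\ge c_0\min(v,1)$. The condition $\p_vg>0$ is the experimentally observed direct effect; see \cite{RLR} for its role in well-posedness.

\smallskip
The waves are measured on open sets $U\subset\Omega$ and $\Gamma\subset\p M$, either of which may be empty. Let $d$ be the distance of the metric $c_P^{-2}dx^2$ on $\R^3$, and fix a \emph{station} $y\notin\ol\Sigma$. Put
\[
\Phi(x,t)=t+d(x,y),\qquad Q_t=\{p\in\ol\Sigma\times[0,T]:\Phi(p)\le t\}.
\]
Thus $Q_t$ is the part of the history of the fault that can be heard at $y$ by time $t$. Fix a \emph{reference solution} $(\veu,\theta)$ for an admissible law $f$, with $\bV$ and $\theta$ continuous on $\ol\Sigma\times[0,T]$. Let $z_j(x,t)=Z_j(x,t,v(x,t),\theta(x,t))$, and evaluate $b_j$ along the reference solution in the same way. Choose numbers $s_j\ge\max z_j(\cdot,0)$ and set
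\[
m_j(t)=\max\big(s_j,\ \max_{Q_t}z_j\big),\qquad\max\emptyset=-\infty .
\]

\begin{definition}\label{def-regular}
A point $p=(x,t)\in\Sigma\times(0,T)$ is \emph{$j$-regular} if there is a minimizing geodesic $\gamma:[0,L]\to\R^3$ from $x$ to $y$ with the following properties.
\begin{enumerate}[(i)]
\item $\gamma$ is transversal to $\Sigma$ at $x$ and meets $\p M$ only in $\Gamma$. No minimizing geodesic that ends at $y$ and contains $\gamma$ meets $\ol\Sigma$ except at $x$.
\item $\bV$ and $\theta$ are $C^2$ near $p$, and at $p$ we have $\p_tz_j>0$, $b_j\neq0$ and $\bV\cdot\gamma'(0)\ne0$.
\end{enumerate}
\end{definition}

The conditions $\ven\cdot\gamma'(0)\neq0$ and $\bV\cdot\gamma'(0)\ne0$ say that the ray avoids the two nodal planes of P radiation. Our assumption on the reference solution is the following.
\begin{enumerate}
\item[(A)] If $t\le T$ and $\max_{Q_t}z_j\ge s_j$, then this maximum is attained at a $j$-regular point $p$ such that $z_l(p)<m_l(t)$ for all $l\ne j$.
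\end{enumerate}
The last requirement is void for one unknown function. In general it says that two variables do not set their records at the same point.

\begin{theorem}\label{main}
Let $y\in U$ or $y\notin\ol M$, and assume {\rm(A)}. Then there are $C,\alpha>0$ with the following property. Let $\wt f$ be any admissible law with $\wt f_j=f_j$ on $(-\infty,s_j]$ for all $j$. Let $(\wt\veu,\wt\theta)$ be any solution for $\wt f$ with the same load and initial data as $(\veu,\theta)$, and put
\[
\varepsilon_0=\|\p_t(\wt\veu-\veu)\|_{L^2(U\times(0,T))}+\|\p_t(\wt\veu-\veu)\|_{L^2(\Gamma\times(0,T))}.
\]
\begin{enumerate}[(1)]
\item We have $\displaystyle\sum_j\|\wt f_j-f_j\|_{L^\infty(s_j,m_j(T))}\le C\varepsilon_0^{\alpha}$.
\item Suppose that $I_2=\emptyset$, and that for some $C_0$ and all $j$,
\begin{equation}\label{density}
|\{p\in\Sigma\times(0,T):z_j(p)\in E\}|\le C_0|E|\quad\text{for all Borel }E\subset(s_j,m_j(T)).
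\end{equation}
Then
\[
\sum_j\|\wt f_j-f_j\|_{L^2(s_j,m_j(T))}\le C\varepsilon_0 .
\]
\item In each of these two cases, the same bound holds for the friction forces and slip rates on the fault, that is, for
\[
\|\wt g(\cdot,\wt v,\wt\theta)-g(\cdot,v,\theta)\|_{L^2(Q_T)}+\|\wt\bV-\bV\|_{L^2(Q_T)}.
\]
\end{enumerate}
\end{theorem}

For interior data, $U$ can be any neighborhood of $y$. For surface data one takes $U=\emptyset$ and an auxiliary point $y$ above $\Gamma$. Condition \eqref{density} holds if $z_j$ is $C^1$ without critical points on $\{s_j\le z_j\le m_j(T)\}$. The two laws need not be close, the fault may stick and slip, and no regularity is asked of the second solution beyond the definition. By Lemma \ref{lem-energy}, values of $f_j$ above $m_j(T)$ do not affect the wave in $\{\Phi\le T\}$.

With one unknown function, the data can be reduced to one scalar function of time.

\begin{theorem}\label{single}
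Let $I_1=\{1\}$, $I_2=\emptyset$, $\Gamma=\emptyset$ and $y\in\Omega$. Let $\rho,\lambda,\mu$ be constant near $y$, and fix $\be_0\in\R^3$. Assume {\rm(A)}, and assume for every $t$ in {\rm(A)} that
\begin{enumerate}[(i)]
\item the maximum point $p=(x,t')$ is unique, and $\bV,\theta$ are smooth near $p$;
\item $x$ is not in the cut locus of $y$, and $\be_0\cdot\gamma'(L)\ne0$;
\item the function $x'\mapsto z_1(x',t-d(x',y))$ on $\Sigma$ has non-degenerate Hessian at $x$.
\end{enumerate}
Then there are $C,\alpha>0$ such that, for all $\wt f$ and $\wt\veu$ as in Theorem \ref{main} with $\|f_1\|_{C^3},\|\wt f_1\|_{C^3}\le\Lambda$,
\[
\|\wt f_1-f_1\|_{L^\infty(s_1,m_1(T))}\le C\,\|\be_0\cdot(\wt\veu-\veu)(y,\cdot)\|_{L^1(0,T)}^{\alpha}.
\]
\end{theorem}

As an example, let $M$ be convex, the medium homogeneous and the fault planar, and let $y\in U$ lie off the fault plane. Let $\theta$ be the slip, $\mathscr F=\mathscr F_0(v)+f_1(\theta)$, $F_n\neq0$ and $s_1>0$. Suppose that $\{\theta\ge s_1\}$ avoids $\p\Sigma$, that $\bV,\theta$ are $C^2$ near this set, and that $\bV\cdot(y-x)\ne0$ on it. Then (A) and \eqref{density} hold, and the weakening curve is recovered with Lipschitz stability whatever the rupture speed.

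Theorem \ref{main}(3) replaces the double logarithm of \cite{DLLO2} by a Lipschitz or H\"older bound, but under different hypotheses. Unlike \cite{DLLO2}, we need the structure \eqref{law}, the load, the initial state, and the law on $(-\infty,s_j]$, an interval that contains the initial values. Laws with no direct effect and the full Coulomb coupling to the normal stress are not covered. The constants depend on the reference solution, and the theorems say nothing about band-limited data.

The level sets of $\Phi$ on the fault are the isochrones of Bernard and Madariaga \cite{BM} and Spudich and Frazer \cite{SF}. Recovering a nonlinearity step by step along the range of a monotone solution is a classical idea in one space dimension, see Cannon and DuChateau \cite{CD}. Our test functions are progressing waves in the sense of Lax \cite{Lax}. The new point is to use the argument $z_j$ of the unknown function as the phase of such a wave, and its own unknown error as the profile. Section \ref{sec-energy} contains the energy estimates and Section \ref{sec-first} the geometry of first arrivals. The theorems are proved in Sections \ref{sec-proof} and \ref{sec-single}. Constants $C,c>0$ never depend on $\wt f$ or on the second solution.

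\section{Energy estimates}\label{sec-energy}

We write
\[
h_j=\wt f_j-f_j,\quad\vew=\wt\veu-\veu,\quad\bW=\wt\bV-\bV,\quad\Theta=\wt\theta-\theta,\quad\bD=\wt\btau-\btau,
\]
and we put $\Delta g=\sum_{I_1}b_jh_j(z_j)$ and $\Delta G=\sum_{I_2}b_jh_j(z_j)$. The arguments $(x,t)$ of the laws are suppressed.

\begin{lemma}\label{lem-friction}
Almost everywhere on $\Sigma\times(0,T)$,
\begin{equation}\label{monotone}
\bD\cdot\bW\ge\tfrac{c_0}2|\bW|^2-C(|\Theta|^2+|\Delta g|^2),\qquad|\p_t\Theta-\Delta G|\le C(|\bW|+|\Theta|).
\end{equation}
On a set where $v\ge c>0$, put $\be=\bV/v$. Then
\begin{equation}\label{linearize}
\bD=A\bW+(\Delta g+\wt g_\theta\Theta)\be+\bs R,\qquad|\bs R|\le C(|\bW|^2+|\Theta|^2),
\end{equation}
where $A=\wt g_v\,\be\otimes\be+v^{-1}\wt g\,(I-\be\otimes\be)$ acts on tangent vectors and satisfies $c_0\le A\le C$. Here $\wt g$ and its derivatives are evaluated at $(v,\theta)$.
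\end{lemma}

\begin{proof}
By \eqref{friction}, $\btau=g(v,\theta)\be$ with $|\be|\le1$ and $\be\cdot\bV=v$, and similarly for $\wt\btau$. The function $r(s)=\wt g(s,\wt\theta)-c_0s$ is nonnegative and nondecreasing. Hence
\[
\big(\wt g(\wt v,\wt\theta)\wt\be-\wt g(v,\wt\theta)\be\big)\cdot\bW\ge c_0|\bW|^2+(r(\wt v)-r(v))(\wt v-v)\ge c_0|\bW|^2 .
\]
The vector in parentheses differs from $\bD$ by at most $\Lambda|\Theta|+|\Delta g|$. This gives the first inequality, and the second follows from the state equations.

Where $|\bW|\le v/2$, \eqref{linearize} is Taylor's formula for $(\bV,\theta)\mapsto\wt g(|\bV|,\theta)\bV/|\bV|$. Elsewhere $|\bW|\ge c/2$, and all terms are bounded by $C(1+|\bW|+|\Theta|)\le C(|\bW|^2+|\Theta|^2)$.
\end{proof}

We use the velocity--stress form of the equation. For pairs $Y=(\bphi,\bS)$ consisting of a vector and a symmetric matrix, let
\[
\langle Y,Y'\rangle=\rho\,\bphi\cdot\bphi'+\mathsf C^{-1}\bS:\bS',\qquad\cL Y=\big(\p_t\bphi-\rho^{-1}\dv\bS,\ \p_t\bS-\mathsf C\bs\varepsilon(\bphi)\big).
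\]
The symbol $\ell$ is defined by $\cL(\psi Y)=\psi\cL Y+\ell(d\psi)Y$ for scalar $\psi$. It is symmetric, and
\[
\langle\ell(d\psi)Y,Y\rangle=\p_t\psi\,\langle Y,Y\rangle-2\nabla\psi\cdot\bS\bphi .
\]
Its eigenvalues are $\p_t\psi\pm c_P|\nabla\psi|$ (simple), $\p_t\psi\pm c_S|\nabla\psi|$ (double) and $\p_t\psi$ (triple). In particular $\ell(d\psi)\ge0$ if $\p_t\psi\ge c_P|\nabla\psi|$. If $\p_t\psi>0$ and $\xi=\nabla\psi/\p_t\psi$, the kernel consists of the pairs $(\bphi,\mathsf C(\bphi\odot\xi))$, where $\odot$ is the symmetrized product and either
\[
|\xi|=1/c_P,\ \ \bphi\parallel\xi\quad\text{(P waves)},\qquad\text{or}\qquad|\xi|=1/c_S,\ \ \bphi\perp\xi\quad\text{(S waves)}.
\]
Let $\Pi$ be the orthogonal projection on this kernel, and let $\p_r=\p_t-|\xi|^{-2}\xi\cdot\nabla$ be the derivative along the rays. Inserting the above pairs, we find for scalar $\beta$ that
\begin{equation}\label{group}
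\Pi\,\ell(d\beta)\,\Pi=(\p_r\beta)\,\Pi .
\end{equation}

Put $X=(\p_t\vew,\bsig(\vew))$, which vanishes at $t=0$. Let $\kappa$ be Lipschitz and vanish at $t=T$. Testing the difference of the equations \eqref{weak} with $\kappa\p_t\vew$ gives
\begin{equation}\label{energy}
\frac12\iint_\Omega\langle\ell(d\kappa)X,X\rangle=\iint_\Sigma\kappa\,\bD\cdot\bW .
\end{equation}
Double integrals include integration over $(0,T)$. Next let $Y=(\bphi,\bS)$ be Lipschitz up to each side of $\Sigma$ and vanish near $\p\Sigma$ and near $t=T$. Suppose that $v\ge c$ on its support on the fault, and that there
\begin{equation}\label{interface}
[\bS\ven]=0,\qquad(\bS\ven)_\tau+A[\bphi]_\tau=0,\qquad
\begin{cases}\bS\ven\cdot\ven=0&\text{in Case I},\\ [\bphi]\cdot\ven=0&\text{in Case II}.\end{cases}
\end{equation}
Testing with $\bphi$ and integrating by parts, with $\bs\nu$ the outer normal of $M$, we get
\[
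\iint_\Omega\langle X,\cL Y\rangle=\iint_\Sigma\big(\bD\cdot[\bphi]+\bS\ven\cdot[\p_t\vew]\big)-\iint_{\p M}\bS\bs\nu\cdot\p_t\vew .
\]
By \eqref{interface} and the symmetry of $A$, this becomes
\begin{equation}\label{duality}
\iint_\Sigma(\bD-A\bW)\cdot[\bphi]_\tau=\iint_\Omega\langle X,\cL Y\rangle+\iint_{\p M}\bS\bs\nu\cdot\p_t\vew .
\end{equation}

We write $(x,t)\prec(x',t')$ if $t'-t\ge d(x,x')$. For compact $K\subset\ol M\times[0,T]$, let $P(K)$ be the set of $p\in\ol\Sigma\times[0,T]$ such that $p\prec q$ for some $q\in K$.

\begin{lemma}\label{lem-energy}
Let $F\ge0$ and $\Theta'$ be functions on $P=P(K)$ such that $\Theta'(\cdot,0)=0$ and
\begin{equation}\label{hyp}
\bD\cdot\bW\ge\tfrac{c_0}2|\bW|^2-C(|\Theta'|^2+F^2),\qquad|\p_t\Theta'|\le C(|\bW|+|\Theta'|+F).
\end{equation}
Then, with a constant independent of $K$,
\begin{equation}\label{forward}
\|X\|_{L^2(K)}+\|\bW\|_{L^2(P)}+\|\Theta'\|_{L^2(P)}+\|\p_t\Theta'\|_{L^2(P)}\le C\|F\|_{L^2(P)}.
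\end{equation}
Moreover, let $\chi\ge0$ be a smooth cut-off function supported in $\{0<t<T\}$, and let $\psi$ be $C^1$ near $\supp\chi$. If $s'<s''$ and $K$ contains the part of $\supp\chi\cap\{\psi\le s''\}$ in $\ol M\times\R$, then
\begin{equation}\label{flux}
\iint_{\Omega,\ s'<\psi<s''}\chi\,\langle\ell(d\psi)X,X\rangle\le C_\chi(s''-s')\|F\|_{L^2(P)}^2 .
\end{equation}
\end{lemma}

By Lemma \ref{lem-friction}, one may always take $\Theta'=\Theta$ and $F=\sum_j|h_j(z_j)|$.

\begin{proof}
The function $t_K(x)=\max_{(x',t')\in K}(t'-d(x,x'))$ satisfies $c_P|\nabla t_K|\le1$, and $P$ is the part of the fault where $0\le t\le t_K$. In \eqref{energy} take $\kappa=e^{-\varkappa t}\vartheta(t-t_K(x))$, where $\vartheta$ is nonincreasing and vanishes on $[0,\infty)$. Since $\ell(dt-dt_K)\ge0$, letting $\vartheta$ increase to the indicator of $(-\infty,0)$ yields
\[
\frac\varkappa2\iint_{t<t_K}e^{-\varkappa t}\langle X,X\rangle+\int_Pe^{-\varkappa t}\bD\cdot\bW\le0 .
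\]
Gr\"onwall's inequality gives $|\Theta'|\le C\int_0^t(|\bW|+F)$ on $P$. By Young's inequality,
\[
\int_Pe^{-\varkappa t}|\Theta'|^2\le C\varkappa^{-2}\int_Pe^{-\varkappa t}(|\bW|^2+F^2).
\]
Fixing $\varkappa$ large and using \eqref{hyp}, we obtain \eqref{forward}.

For \eqref{flux} take $\kappa=\chi\vartheta(\psi)$, where $\vartheta=1$ below $s'$, $\vartheta=0$ above $s''$, and $\vartheta$ is affine in between. By \eqref{energy}, the left side of \eqref{flux} equals
\[
(s''-s')\Big(\iint_\Omega\vartheta(\psi)\langle\ell(d\chi)X,X\rangle-2\iint_\Sigma\kappa\,\bD\cdot\bW\Big).
\]
Now apply \eqref{hyp} and \eqref{forward}.
\end{proof}

\begin{remark}\label{rem-direct}
This remark is not used in the proofs. Suppose that $\mathcal K=[0,\infty)\times\R$, that the law does not depend on $t$, and that $\Upsilon$ is a constant functional plus a body force in $W^{1,1}(0,T;L^2)$. Write the system as an evolution inclusion with generator $\mathcal A$ for $(\veu,\p_t\veu,\theta)\in\cV\times L^2(\Omega)\times L^2(\Sigma)$. With the energy inner product, $\mathcal A+\varkappa$ is monotone for large $\varkappa$, by \eqref{monotone} with $\wt f=f$.

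In the resolvent equation, the state equation gives $\theta=\theta_\varkappa(x,v)$ with $|\p_v\theta_\varkappa|\le\Lambda/(\varkappa-\Lambda)$. So $g(v,\theta_\varkappa(x,v))$ is nonnegative and increasing in $v$, and the remaining equation is the minimization of a coercive convex functional on $\cV$. Hence $\mathcal A+\varkappa$ is maximal monotone. By \cite[Chapter III]{Br}, initial data in its domain, such as a locked fault in equilibrium, give a unique solution.

The hypotheses of the theorems can be met. In the example of the introduction, a suitable body force produces any smooth slip $\theta_1(x)\theta_2(t)\be$ with constant direction $\be$, where $\theta_1\geq 0$ has compact support in $\Sigma$, $\theta_2\geq0$ vanishes near $t=0$, and $\theta_2'>0$ where $\theta_2>0$. Take $y$ with $\be\cdot(y-x)\ne0$ on $\Sigma$. If $\log\theta_1$ and $\log\theta_2$ have negative definite Hessians, the hypotheses of Theorem \ref{single} also hold, with $\be_0=\be$.
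\end{remark}

\section{First arrivals}\label{sec-first}

Each $m_j$ is nondecreasing, and right continuous by compactness. It is also left continuous: a maximum point can be moved backwards in time unless it lies at $t=0$, where $z_j\le s_j$.

In this section we fix $T_*\le T$ and an index $i$ with $s_*:=\max_{Q_{T_*}}z_i\ge s_i$. We write $z=z_i$, and we let $p_*=(x_*,t_*)$ and $\gamma$ be given by (A). The geodesic has unit speed in the metric $c_P^{-2}dx^2$. We put $\hat\gamma(r)=(\gamma(r),t_*+r)$ and orient $\ven$ so that $\ven\cdot\gamma'(0)>0$. Since $z$ increases in time at every $i$-regular point, (A) gives
\begin{equation}\label{strict}
\Phi(p_*)=T_*,\qquad\max_{Q_t}z<s_*\quad\text{for }t<T_* .
\end{equation}

\begin{lemma}\label{lem-phase}
The tangential slowness $\xi'=\nabla_\Sigma z/\p_tz$ equals $-c_P^{-2}\gamma'(0)_\tau$ at $p_*$. In particular $|\xi'|<1/c_P$ and $\xi'\cdot\be\ne0$ near $p_*$. For every $L'<L$, there is a $C^2$ solution of $\p_t\zeta=c_P|\nabla\zeta|>0$ near $\hat\gamma([0,L'])$ which equals $z$ on the fault near $p_*$ and has $\hat\gamma$ as a ray.
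\end{lemma}

\begin{proof}
For small $r_0>0$, the function $\Phi_0=t+d(x,\gamma(r_0))+L-r_0$ is smooth near $p_*$, and $\Phi_0\ge\Phi$ with equality at $p_*$. So $p_*$ maximizes $z$ on the part of the fault where $\Phi_0\le T_*$. The Lagrange condition gives the formula for $\xi'$.

For $p=(x,t)$ near $p_*$, let $\gamma_p$ be the unit speed geodesic leaving $x$ on the positive side with $c_P^{-2}\gamma_p'(0)_\tau=-\xi'(p)$. The map $E(p,r)=(\gamma_p(r),t+r)$ is $C^1$, and it is injective on $\{p_*\}\times[0,L']$. If $dE$ is injective along this segment, the method of characteristics gives the $C^2$ solution $\zeta(E(p,r))=z(p)$. At $r=0$ injectivity of $dE$ follows from transversality.

In the Lorentzian metric $c_P^{-2}dx^2-dt^2$, the level set $\mathcal S=\{z=s_*\}$ is a spacelike surface near $p_*$, and $\hat\gamma$ is a null geodesic normal to it. By \eqref{strict}, $\Phi\ge T_*$ on $\mathcal S$, so no timelike curve joins $\mathcal S$ to $\hat\gamma(L)=(y,T_*)$. We use the following fact \cite[Chapter 10, Proposition 48]{ON}: if a normal null geodesic has a focal point of a spacelike submanifold strictly before its endpoint, then a timelike curve joins the submanifold to that endpoint. The proof is a second variation and involves only the $2$-jet of the submanifold. Hence $\mathcal S$ has no focal point on $\hat\gamma((0,L))$.

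Suppose that $(\varpi,c)\in\ker dE(p_*,r)$ with $0<r<L$. Varying $p$ in the direction $\varpi$ gives a Jacobi field which is parallel to $\hat\gamma'$ at $r$. Its product with $\hat\gamma'$ is constant and equals $-dz(\varpi)/\p_tz$. Thus $\varpi$ is tangent to $\mathcal S$, and $\varpi\ne0$ would make $\hat\gamma(r)$ a focal point. So $\varpi=0$, and then $c=0$.
\end{proof}

\begin{lemma}\label{lem-local}
Let $0\le L'<L$. Let $\cN$ be a neighborhood of $\hat\gamma([0,L'])$, and let $B$ be a neighborhood of $p_*$ in $\Sigma\times(0,T)$. Then there are $\eta>0$ and a neighborhood $\cN'\Subset\cN$ of $\hat\gamma([0,L'])$ with the following property. If $p\in\ol\Sigma\times[0,T]$, $\Phi(p)>T_*-\eta$ and $p\prec q\in\ol{\cN'}$, then $p\in B$, and a causal curve in $\cN$ joins $p$ to $q$.
\end{lemma}

\begin{proof}
Join $p$ to $q$ by a minimizing geodesic traversed at constant speed. If the claim fails, pass to a limit of such curves as $\eta\to0$ and $\cN'$ shrinks. The limit joins some $p=(x,t)$ to some $q=\hat\gamma(r)$, with $T_*\le\Phi(p)\le\Phi(q)=T_*$. Equality means that the limit geodesic followed by $\gamma|_{[r,L]}$ is minimizing. As $r<L$, this is an unbroken geodesic which contains $\gamma$ or is contained in it. By Definition \ref{def-regular}(i), $x=x_*$. So $p=p_*$ and the limit curve is $\hat\gamma|_{[0,r]}$, a contradiction.
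\end{proof}

We next solve \eqref{interface} for plane waves at one point of the fault. Let $0<|\xi'|<1/c_P$, and put
\[
\nu_P=(c_P^{-2}-|\xi'|^2)^{1/2},\qquad\nu_S=(c_S^{-2}-|\xi'|^2)^{1/2}.
\]
A P or S wave is \emph{incoming} if its slowness is $\xi'+\nu_{P,S}\ven$ on the positive side, or $\xi'-\nu_{P,S}\ven$ on the negative side. Its phase then increases with the distance from the fault. The incoming amplitudes form a space of dimension six. The \emph{outgoing} P wave on the positive side has slowness $\xi=\xi'-\nu_P\ven$ and amplitude $a_P=(\xi,\mathsf C(\xi\odot\xi))$.

\begin{lemma}\label{lem-algebra}
Let $A=A_1\be\otimes\be+A_2(I-\be\otimes\be)$ with $A_1,A_2>0$. The linear map that takes the incoming amplitudes to the six left-hand sides of \eqref{interface} is bijective. If $a_P$ is completed by incoming waves so that \eqref{interface} holds, then $\bJ=[\bphi]_\tau$ satisfies
\[
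\bJ\cdot\be=c_1\,\xi'\cdot\be,
\]
where $c_1>0$ depends continuously on the parameters.
\end{lemma}

\begin{proof}
Choose axes with $\xi'=(k,0,0)$ and $\ven=(0,0,1)$. Put $\varrho=\rho-2\mu k^2$ and $\mathcal R=\varrho^2+4\mu^2k^2\nu_P\nu_S>0$. On the positive side, a basis of incoming waves is
\[
\begin{array}{lll}
\mathrm P:&\bphi=(k,0,\nu_P),&\bS\ven=(2\mu k\nu_P,0,\varrho),\\
\mathrm{SV}:&\bphi=(\nu_S,0,-k),&\bS\ven=(\varrho,0,-2\mu k\nu_S),\\
\mathrm{SH}:&\bphi=(0,1,0),&\bS\ven=(0,\mu\nu_S,0).
\end{array}
\]
Split the incoming waves into parts that are even and odd under reflection in the tangent plane. The condition $[\bS\ven]=0$ says that the even part has no tangential traction and the odd part has no normal traction.

The even part is then a multiple of $\varrho\,\mathrm P-2\mu k\nu_P\,\mathrm{SV}$. This wave has normal traction $\mathcal R$ and normal velocity $\rho\nu_P$, both nonzero, and it contributes nothing to $[\bphi]_\tau$.

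The odd part is a combination of $\mathrm{SH}$ and $2\mu k\nu_S\,\mathrm P+\varrho\,\mathrm{SV}$. The latter has tangential velocity $\rho\nu_S$ and tangential traction $\mathcal R$. So the odd part has $[\bphi]\cdot\ven=0$ and
\[
(\bS\ven)_\tau=\Xi[\bphi]_\tau,\qquad\Xi=\operatorname{diag}(\Xi_1,\Xi_2)=\operatorname{diag}\Big(\frac{\mathcal R}{2\rho\nu_S},\frac{\mu\nu_S}2\Big).
\]
Since $\Xi+A$ is positive definite, the map is injective, hence bijective.

Continue $a_P$ unchanged to the negative side, where it is incoming. The result has no jumps, and its tangential traction is $-2\mu\nu_P\xi'$. Add an even wave to satisfy the last condition in \eqref{interface}, and an odd wave with $(\Xi+A)\bJ=2\mu\nu_P\xi'$. The adjugate is linear on $2\times2$ matrices, and $\operatorname{adj}(\Xi)\xi'=\Xi_2\xi'$, $\operatorname{adj}(A)\be=A_2\be$. Therefore
\[
\bJ\cdot\be=\frac{2\mu\nu_P(\Xi_2+A_2)}{\det(\Xi+A)}\;\xi'\cdot\be.\qedhere
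\]
\end{proof}

\section{Inverse friction problem}\label{sec-proof}

For parts (1) and (2) of Theorem \ref{main} we set, respectively,
\[
\cE(t)=\sum_j\|h_j\|_{L^\infty(s_j,m_j(t))}\qquad\text{and}\qquad\cE(t)=\sum_j\|h_j\|_{L^2(s_j,m_j(t))}.
\]
In both cases $\cE$ is nondecreasing and vanishes for $t\le0$. We keep the notation of Section \ref{sec-first}. For $\delta>0$ put $s'=s_*-\delta$ and $s''=s_*+\delta$. Define $k$ on $[s',s'']$ by
\[
k=h_i\quad\text{if }i\in I_1,\qquad\qquad k(s)=\int_{s'}^sh_i\quad\text{if }i\in I_2,
\]
and put $k=0$ elsewhere. We write $\|k\|$ for its $L^2$ norm.

\begin{proposition}\label{prop-step}
There are $\delta,\eta',C>0$ such that $\|k\|\le C\big(\varepsilon_0+\cE(T_*-\eta')\big)$.
\end{proposition}

\begin{proof}
\emph{Step 1. Localization.} Choose $L'<L$ such that $\gamma(L')$ lies in $U$ or outside $\ol M$, and let $\zeta$ be given by Lemma \ref{lem-phase}. Let $B$ be a small product neighborhood of $p_*$ on which $\zeta=z$, the functions $\bV,\theta$ are $C^2$, and
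\[
v,\quad\p_tz,\quad|b_i|,\quad|\xi'\cdot\be|,\quad c_P^{-1}-|\xi'|,\quad m_l(T_*)-z_l\ \ (l\ne i)
\]
are bounded below by a positive constant.

Extend $z$ to a function $\bar z$ that is constant along the normals to $\Sigma$. Near $p_*$ we have $\p_t\bar z>c_P|\nabla\bar z|$. Let $\zeta_1,\dots,\zeta_4$ be the $C^2$ solutions of the P and S eikonal equations near $p_*$, on the two sides, which equal $z$ on the fault and are incoming. Near $p_*$ they satisfy $\zeta_n\ge\bar z$ on their own sides.

Apply Lemma \ref{lem-local} to the domain of $\zeta$, and again, with $L'=0$, to a neighborhood of $p_*$ where these properties of $\bar z$ and $\zeta_n$ hold. We obtain $\eta>0$ and neighborhoods $\cN_1$ of $\hat\gamma([0,L'])$ and $\cN_0$ of $p_*$, which we take inside $\{0<t<T\}$. Let $K(s)$ be the part of
\[
(\ol{\cN_1}\cap\{\zeta\le s\})\cup(\ol{\cN_0}\cap\{\bar z\le s\})
\]
in $\ol M\times\R$. Both $\zeta$ and $\bar z$ are nondecreasing along causal curves. Hence
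\begin{equation}\label{past}
P(K(s))\subset Q_{T_*-\eta}\cup(B\cap\{z\le s\}).
\end{equation}

Decrease $\eta$ so that $z_l\le m_l(T_*-\eta)$ on $B$ for $l\ne i$. By \eqref{strict} we may take $\delta$ so small that $z<s'$ on $Q_{T_*-\eta}$. Given $\delta$, choose $\eta'\le\eta$ with $m_i(T_*-\eta')\ge s'$. Put
\[
P=P(K(s'')),\qquad\cE_*=\cE(T_*-\eta'),\qquad N=\|k\|+\cE_* .
\]
Until the last step, constants do not depend on $\delta$ or $\eta'$.

On $P$, the function
\[
F_0=\sum_{l\ne i}|h_l(z_l)|+|h_i(z)|\,\mathbf 1_{\{z\le s'\}}
\]
involves each $h_l$ only at levels up to $m_l(T_*-\eta')$. So $\|F_0\|_{L^2(P)}\le C\cE_*$, where in part (2) we use \eqref{density}. By \eqref{past}, $P\cap\{z\ge s'\}\subset B\cap\{z\le s''\}$. Thus $\|k(z)\|_{L^2(P)}\le C\|k\|$.

On $P$ define
\[
\Theta'=\Theta\quad\text{if }i\in I_1,\qquad\qquad\Theta'=\Theta-b_i\,k(z)/\p_tz\quad\text{if }i\in I_2 .
\]
In the second case the subtracted term vanishes where $z\le s'$, and is Lipschitz in $t$. Its time derivative is $b_ih_i(z)\mathbf 1_{\{z>s'\}}+O(|k(z)|)$. In both cases \eqref{monotone} therefore gives \eqref{hyp} with $F=|k(z)|+F_0$. Since $k(z)=0$ almost everywhere on $P(K(s'))$, Lemma \ref{lem-energy} yields
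\begin{equation}\label{bounds}
\begin{gathered}
\|X\|_{L^2(K(s''))}+\|\bW\|_{L^2(P)}+\|\Theta\|_{L^2(P)}+\|\p_t\Theta'\|_{L^2(P)}\le CN,\\
\|X\|_{L^2(K(s'))}\le C\cE_* .
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2. The test wave.} We use the ray coordinates $(p,r)$ from the proof of Lemma \ref{lem-phase}. Let $\chi_0(p)\ge0$ be a cut-off function with $\chi_0(p_*)=1$. Let $\chi_1(r)$ equal $1$ on $[0,L']$ except very near $L'$, and vanish for $r\ge L'$. Consider the tube $\{p\in\supp\chi_0,\ 0\le r\le L'\}$. If $\supp\chi_0\subset B\cap\cN_0$ is small enough, then the tube lies in $\cN_1$, meets $\ol\Sigma$ only at $r=0$, and meets $\p M$ only in $\Gamma$. We can also arrange that the part where $\chi_1'\ne0$ lies over $U$ or outside $\ol M$.

Let $\xi=\nabla\zeta/\p_t\zeta$ and $a_P=(\xi,\mathsf C(\xi\odot\xi))$, which is $C^1$. The function $\omega=\langle\cL a_P,a_P\rangle/\langle a_P,a_P\rangle$ is continuous. Given $\delta_0\in(0,1)$, choose a $C^1$ function $\omega_0$ with $|\omega-\omega_0|\le\delta_0$ in the tube, and put
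\[
a=\chi_0(p)\chi_1(r)\exp\Big(-\int_0^r\omega_0(p,r')\,dr'\Big)a_P,\qquad r\ge0 .
\]
By \eqref{group}, $|\langle\cL a,a_P\rangle|\le C$ everywhere, and $|\langle\cL a,a_P\rangle|\le C\delta_0$ where $\chi_1'=0$. The pair $(\xi,0)$ is not orthogonal to $a_P$, so we can write
\begin{equation}\label{split}
\cL a=a^\perp+\beta\,(\xi,0),\qquad\langle a^\perp,a_P\rangle=0 .
\end{equation}
Here $|a^\perp|\le C(\delta_0)$ and $|\beta|\le C$, and $|\beta|\le C\delta_0$ over $\Omega\setminus U$.

At each point of the fault, complete $\chi_0a_P$ by incoming amplitudes using Lemma \ref{lem-algebra}. The matrix $A$ is bounded in $C^1(B)$ uniformly in $\wt f$. So these amplitudes extend to uniformly Lipschitz sections $a_n$ of $\ker\ell(d\zeta_n)$, supported in $\cN_0$ on the appropriate sides. For a profile $k\in C_c^\infty(s',s'')$, the pair
\[
Y=k(\zeta)a+\sum_nk(\zeta_n)a_n
\]
satisfies \eqref{interface}, and its tangential jump is $k(z)\chi_0\bJ$. No derivative of $k$ appears in $\cL Y$. With $\bS_a$ the stress part of $a$, \eqref{duality} reads
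\begin{equation}\label{identity}
\begin{split}
\iint_\Sigma k(z)\chi_0\,\bJ\cdot(\bD-A\bW)={}&\iint_\Omega k(\zeta)\langle X,\cL a\rangle+\sum_n\iint_\Omega k(\zeta_n)\langle X,\cL a_n\rangle\\
&+\iint_\Gamma k(\zeta)\,\bS_a\bs\nu\cdot\p_t\vew .
\end{split}
\end{equation}
All phases increase strictly in $t$, so both sides are continuous in $k\in L^2(s',s'')$. Hence \eqref{identity} holds for the function $k$ of the proposition.

\smallskip
\emph{Step 3. The right side of \eqref{identity}.} The integral over $\Gamma$ is at most $C\|k\|\varepsilon_0$.

The matrix $\ell(d\zeta)$ is nonnegative, and uniformly positive on the orthogonal complement of $a_P$. By \eqref{flux}, the component of $X$ orthogonal to $a_P$ has $L^2$ norm at most $C\delta^{1/2}N$ in the part of the tube where $s'<\zeta<s''$. Using \eqref{split} and \eqref{bounds}, we bound the first integral by
\[
C\|k\|\big(C(\delta_0)\delta^{1/2}N+\delta_0N+\varepsilon_0\big).
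\]

The function $k(\zeta_n)\cL a_n$ is supported in $\cN_0\cap\{\bar z\le s''\}$. Where $\bar z\le s'$ we use the second line of \eqref{bounds}. Where $s'<\bar z<s''$ we use \eqref{flux} with $\psi=\bar z$, for which $\ell(d\bar z)$ is positive definite. So the incoming waves contribute at most $C\|k\|(\cE_*+\delta^{1/2}N)$.

\smallskip
\emph{Step 4. The left side of \eqref{identity}.} On the support of the integrand, \eqref{linearize} gives
\[
\bD-A\bW=b\,k(z)\be+O\big(F_0+|\Theta'|+|\bW|^2+|\Theta|^2\big).
\]
Here $b=b_i$ if $i\in I_1$, and $b=b_i\wt g_\theta/\p_tz$ if $i\in I_2$. By Lemma \ref{lem-algebra}, $b\,\bJ\cdot\be$ has constant sign on $B$ and is bounded away from zero, uniformly in $\wt f$. Using $z$ in place of $t$ as a variable, we get for small $\delta$ that
\[
\Big|\iint_\Sigma k(z)^2\chi_0\,b\,\bJ\cdot\be\Big|\ge c\|k\|^2 .
\]
For fixed $x$, the set $B\cap\{s'<z<s''\}$ is a time interval of length at most $C\delta$, and $\sup_t|\Theta'|\le C\|\p_t\Theta'(x,\cdot)\|_{L^2}$ on $P$. By \eqref{bounds}, the remaining terms contribute at most $C\|k\|(\cE_*+\delta^{1/2}N)+C\|k\|_{L^\infty}N^2$. Altogether,
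\begin{equation}\label{absorb}
\|k\|^2\le C\|k\|\big(\varepsilon_0+\cE_*+\delta_0N+C(\delta_0)\delta^{1/2}N\big)+C\|k\|_{L^\infty}N^2 .
\end{equation}

\smallskip
\emph{Step 5. Absorption.} If $\|k\|\le\cE_*$ there is nothing to prove, so assume $N\le2\|k\|$.

Suppose that $|h_i(s')|\ge\delta$. The function $h_i$ is $2\Lambda$-Lipschitz and vanishes below $s_i$, and $s'\le m_i(T_*-\eta')$. Hence $\cE_*\ge c\delta^{3/2}$, and the claim follows because $\|k\|$ is bounded.

Otherwise $\|k\|_{L^\infty}\le C\delta$. We choose first $\delta_0$ and then $\delta$ so small that the terms of \eqref{absorb} containing $N$ are absorbed by the left side. These choices do not depend on $\wt f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since the $h_j$ are bounded, we may assume $\varepsilon_0\le1$. Fix $T_*\in[0,T]$. If $\max_{Q_{T_*}}z_i<s_i$, then $m_i=s_i$ near $T_*$. To every other index $i$ we apply Proposition \ref{prop-step}. As $h_i$ is uniformly Lipschitz, interpolation on the fixed interval $(s',s'')$ gives
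\[
\|h_i\|_{L^\infty(s',s'')}\le C\|k\|^{2/3}\quad(i\in I_1),\qquad\|h_i\|_{L^\infty(s',s'')}\le C\|k\|^{2/5}\quad(i\in I_2).
\]
By continuity of the $m_i$, there is $\eta_*>0$, depending on $T_*$ but not on $\wt f$, such that
\begin{equation}\label{step}
\cE\big(\min(T_*+\eta_*,T)\big)\le C\big(\varepsilon_0+\cE(T_*-\eta_*)\big)^{\alpha_0}.
\end{equation}
Here $\alpha_0=2/5$ in part (1). In part (2) no interpolation is needed and $\alpha_0=1$. Finitely many intervals $(T_*-\eta_*,T_*+\eta_*)$ cover $[0,T]$. Starting from $\cE(0)=0$ and applying \eqref{step} finitely many times, we obtain (1) and (2).

For (3), apply Lemma \ref{lem-energy} with $K=\{\Phi\le T\}$ and $F=\sum_j|h_j(z_j)|$. Then $P(K)=Q_T$ and $\|F\|_{L^2(Q_T)}\le C\cE(T)$. It remains to note that $|\wt g(\wt v,\wt\theta)-g(v,\theta)|\le C(|\bW|+|\Theta|+F)$.
\end{proof}

\section{Recovery from one seismogram}\label{sec-single}

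We now replace the phase $\zeta$ by $\Phi$, so that the test wave focuses at the station.

\begin{proof}[Proof of Theorem \ref{single}]
Write $h=h_1$ and $b=b_1$. Interior elliptic regularity gives $\vew\in L^2(0,T;H^2_{\rm loc}(\Omega))$, so $\varepsilon_0=\|\be_0\cdot\vew(y,\cdot)\|_{L^1(0,T)}$ is well defined. We may assume $\varepsilon_0\le1$.

Fix $T_*$ as in Section \ref{sec-first}. By (ii), $\gamma$ is the only minimizing geodesic from $x_*$ to $y$, and $\Phi$ is smooth near $\hat\gamma([0,L))$. By (i) and (iii), $\hat m(t)=\max_{Q_t}z$ is smooth near $T_*$ with $\hat m'>0$. Put
\begin{gather*}
T'=T_*-\delta,\qquad T''=\min(T_*+\delta,T),\qquad s'=\hat m(T'),\\
H=h\circ\hat m,\qquad N=\|H\|_{L^2(T',T'')},\qquad\cE_*=\sup_{s\le s'}|h(s)| .
\end{gather*}
We show that, for a suitable $\delta$,
\begin{equation}\label{goal}
\|H\|_{L^\infty(T',T'')}\le C(\varepsilon_0+\cE_*)^{1/3}.
\end{equation}
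This gives \eqref{step} with $\alpha_0=1/3$, and the theorem follows as before.

\smallskip
\emph{Step 1. The test wave.} Let $\psi$ be a smooth P or S phase, and consider the equations
\begin{equation}\label{transport}
\ell(d\psi)a^0=0,\qquad\cL a^0+\ell(d\psi)a^1=0 .
\end{equation}
They imply $\cL\big(k'(\psi)a^0+k(\psi)a^1\big)=k(\psi)\cL a^1$. By \eqref{group}, the solvability condition $\Pi\cL a^0=0$ is a linear ordinary differential equation along the rays. So $a^0$ can be prescribed on a transversal hypersurface, and then $a^1$ is determined up to an arbitrary section of the kernel.

Let $k\in C_c^\infty(T',T'')$, and let $k_2$ satisfy $k_2''=k$ and vanish on $[T'',\infty)$. Near $y$, with $R=|x-y|$, the advanced Stokes solution \cite[Chapter 4]{AR}
\[
\bs\Psi=\frac1{4\pi\rho}\Big(\nabla(\be_0\cdot\nabla)\frac{k_2(t+R/c_P)-k_2(t+R/c_S)}R+\be_0\frac{k(t+R/c_S)}{c_S^2R}\Big)
\]
satisfies $\rho\p_t^2\bs\Psi-\dv\bsig(\bs\Psi)=k(t)\be_0\delta_y$. For $x\neq y$, the pair $Y_y=(\p_t\bs\Psi,\bsig(\bs\Psi))$ is the sum of three parts:
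\begin{itemize}
\item $k'(\Phi)a^0+k(\Phi)a^1$, where $a^0,a^1$ solve \eqref{transport} with $\psi=\Phi$;
\item terms with the factors $k_2'(\Phi)$ and $k_2(\Phi)$;
\item an S wave, supported in $\{t+R/c_S\le T''\}$ and involving at most one derivative of $k$.
\end{itemize}
On $\gamma$, the amplitude $a^0$ is a nonzero multiple of $a_P$, because $\be_0\cdot\gamma'(L)\ne0$. Continue $a^0,a^1$ by \eqref{transport} along a tube around $\gamma$, up to the positive side of the fault. Then $a^0\neq0$ at $x_*$.

Near $p_*$, let $\Phi_n$ be the four incoming phases that equal $\Phi$ on the fault. On its own side $\Phi_n\ge\Phi$. Indeed, the P phase on the negative side is $\Phi$, and for the other three the inequality is strict off the fault, by comparison of normal derivatives. By Lemma \ref{lem-algebra}, we can choose solutions $a_n^0,a_n^1$ of \eqref{transport} such that the coefficients of $k'$ and of $k$ in the total wave each satisfy \eqref{interface}. The $C^3$ bound on $\wt f_1$ makes $a_n^0$ bounded in $C^2$ and $a_n^1$ bounded in $C^1$.

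Choose cut-off functions of $x$ with small supports: $\chi_1=1$ near $y$, $\chi_2=1$ near $\gamma$, and $\chi_3=1$ near $x_*$, with $\chi_3=\chi_2$ on $\Sigma$. Put
\[
Y=\chi_1Y_y+(1-\chi_1)\chi_2\big(k'(\Phi)a^0+k(\Phi)a^1\big)+\chi_3\sum_n\big(k'(\Phi_n)a_n^0+k(\Phi_n)a_n^1\big).
\]
Then $Y$ satisfies \eqref{interface}, vanishes near $\p M$, and is supported in $K=\{\Phi\le T''\}$. Its tangential jump has the form $k'(\Phi)\bJ^0+k(\Phi)\bJ^1$, and $|\bJ^0\cdot\be|\ge c$ near $p_*$.

Apart from the point source, $\cL Y=E_0+E_1$. The term $E_0$ collects the terms with $k'$ and those from the S wave in $Y_y$, all of which come from differentiating the cut-off functions. It lives either away from $\gamma$ or where $\Phi\le T''-c$. So for small $\delta$ its support stays a fixed distance from $\hat\gamma([0,L])$. Moreover,
\[
|E_0|\le C\|k'\|_{L^\infty},\qquad\sup_x\|E_1(x,\cdot)\|_{L^2(0,T)}\le C\|k\| .
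\]
Mollifying $\bs\Psi$ in $x$ near $y$ and passing to the limit in \eqref{duality}, we obtain
\begin{equation}\label{identity2}
\iint_\Sigma\big(k'(\Phi)\bJ^0+k(\Phi)\bJ^1\big)\cdot(\bD-A\bW)=-\int_0^Tk'\,\be_0\cdot\vew(y,t)\,dt+\iint_\Omega\langle X,E_0+E_1\rangle .
\end{equation}

\smallskip
\emph{Step 2. Error terms.} Given $\delta_0>0$, choose an open neighborhood $\cN$ of $\hat\gamma([0,L])$ that misses $\supp E_0$. We take it so thin that its projection to $\R^3$ has volume at most $\delta_0^2$ and meets $\Sigma$ in area at most $\delta_0^2$.

For small $\delta$ we have $z\le s'$ on $P(K\setminus\cN)$. Otherwise we would find in the limit $p\prec q\notin\cN$ with $z(p)\ge s_*$ and $\Phi(q)\le T_*$. Then $p=p_*$ by (i), and $q\in\hat\gamma([0,L])$ by the uniqueness of $\gamma$, a contradiction. Similarly $Q_{T''}\cap\{z>s'\}$ shrinks to $p_*$ as $\delta\to0$, so $\|h(z)\|_{L^2(Q_{T''})}\le C(N+\cE_*)$.

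By Lemma \ref{lem-energy}, the $L^2$ norms of $X,\bW,\Theta,\p_t\Theta$ and $h(z)$ are at most $C(N+\cE_*)$ on $K$, and at most $C\cE_*$ on $K\setminus\cN$. The right side of \eqref{identity2} is therefore bounded by
\[
C\|k'\|_{L^\infty}(\varepsilon_0+\cE_*)+C\|k\|(\delta_0N+\cE_*).
\]

Insert \eqref{linearize} on the left side. The terms with $\bs R$ are at most $C\|k'\|_{L^\infty}(N+\cE_*)^2$. In the term containing $k'(\Phi)\Theta$, integrate by parts in $t$. This term and the remaining terms with $\bJ^1$ are then bounded by
\[
C\iint_\Sigma|k(\Phi)|\,(|h(z)|+|\Theta|+|\p_t\Theta|)\le C\|k\|(\delta_0N+\cE_*),
\]
where the integral is over the support of $Y$. The only term left is $\int k'\mathcal I$, where
\[
\mathcal I(t)=\int_\Sigma\big(b\,\bJ^0\cdot\be\;h(z)\big)(x,t-d(x,y))\,dA(x).
\]
Thus
\begin{equation}\label{volterra}
\Big|\int k'\mathcal I\Big|\le C\|k'\|_{L^\infty}(\varepsilon_0+\cE_*+N^2)+C\|k\|(\delta_0N+\cE_*).
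\end{equation}
By approximation, this holds for every Lipschitz $k$ supported in $[T',T'']$.

\smallskip
\emph{Step 3. The main term.} By (iii) and the Morse lemma with a parameter, there are coordinates $x'\in\R^2$ near $x_*$, smooth in $t$, in which $z(x,t-d(x,y))=\hat m(t)-|x'|^2$. We take $\supp\chi_2\cap\Sigma$ inside this chart. In polar coordinates,
\[
\mathcal I(t)=\int_{-\infty}^{\hat m(t)}\mathcal M\big(t,\hat m(t)-s\big)h(s)\,ds .
\]
Here $\mathcal M(t,u)$ is $\pi$ times the mean over $|x'|^2=u$ of a compactly supported, uniformly $C^2$ function. Hence $\mathcal M$ is uniformly Lipschitz, and $|\mathcal M(t,0)|\ge c$. It follows that
\begin{equation}\label{derivative}
\mathcal I'(t)=\hat m'(t)\mathcal M(t,0)H(t)+O(\delta^{1/2}N+\cE_*)\qquad\text{on }(T',T'').
\end{equation}

If $\cE_*\ge\delta^2$ or $N=0$, then \eqref{goal} is trivial, so assume the contrary. Since $h''$ is bounded, Landau's inequality on $(-\infty,s']$ gives $|h'(s')|\le C\delta$. Thus $|H'|\le C\delta$ on $(T',T'')$, and $H_0:=\|H\|_{L^\infty(T',T'')}\le C\delta^2$. Then $|H|\ge H_0/2$ on a subinterval of length $cH_0/\delta$, and so
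\begin{equation}\label{interp}
H_0^3\le C\delta N^2 .
\end{equation}

Put $l=N^2/(4H_0^2)$, which is at most $(T''-T')/4$. Let $\chi$ be the piecewise linear function that vanishes outside $(T',T'')$ and equals $1$ on $[T'+l,T''-l]$. Take $k=\chi H$. Then
\[
\|k\|\le N,\qquad\int\chi H^2\ge\frac{N^2}2,\qquad\|k'\|_{L^\infty}\le C\delta+\frac{4H_0^3}{N^2}\le C\delta .
\]
Integrating by parts in \eqref{volterra} and using \eqref{derivative}, we obtain
\[
N^2\le C(\varepsilon_0+\cE_*)+C(\delta+\delta_0)N^2 .
\]
Choose $\delta_0$ and then $\delta$ small. Then $N^2\le C(\varepsilon_0+\cE_*)$, and \eqref{interp} gives \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} K. Aki, P. G. Richards, \emph{Quantitative seismology}, 2nd edition, University Science Books, 2002.

\bibitem{AS} G. Alessandrini, E. Sincich, \emph{Detecting nonlinear corrosion by electrostatic measurements}, Appl. Anal. \textbf{85} (2006), 107--128.

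\bibitem{BM} P. Bernard, R. Madariaga, \emph{A new asymptotic method for the modeling of near-field accelerograms}, Bull. Seismol. Soc. Am. \textbf{74} (1984), 539--557.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BKOR} E. Burman, M. Kn\"oller, L. Oksanen, A. Rupp, \emph{Convergence analysis for the recovery of the friction threshold in a scalar Tresca model}, arXiv:2602.08967.

\bibitem{CD} J. R. Cannon, P. DuChateau, \emph{An inverse problem for an unknown source term in a wave equation}, SIAM J. Appl. Math. \textbf{43} (1983), 553--564.

\bibitem{CO} V. M. Cruz-Atienza, K. B. Olsen, \emph{Supershear Mach-waves expose the fault breakdown slip}, Tectonophysics \textbf{493} (2010), 285--296.

\bibitem{COD} V. M. Cruz-Atienza, K. B. Olsen, L. A. Dalguer, \emph{Estimation of the breakdown slip from strong-motion seismograms: insights from numerical experiments}, Bull. Seismol. Soc. Am. \textbf{99} (2009), 3454--3469.

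\bibitem{DLLO1} M. V. de Hoop, M. Lassas, J. Lu, L. Oksanen, \emph{Quantitative unique continuation for the elasticity system with application to the kinematic inverse rupture problem}, Comm. PDE \textbf{48} (2023), 286--314.

\bibitem{DLLO2} M. V. de Hoop, M. Lassas, J. Lu, L. Oksanen, \emph{Stable recovery of coefficients in an inverse fault friction problem}, arXiv:2310.12698.

\bibitem{Di} J. H. Dieterich, \emph{Modeling of rock friction: 1. Experimental results and constitutive equations}, J. Geophys. Res. \textbf{84} (1979), 2161--2168.

\bibitem{GS} M. Guatteri, P. Spudich, \emph{What can strong-motion data tell us about slip-weakening fault-friction laws?}, Bull. Seismol. Soc. Am. \textbf{90} (2000), 98--116.

\bibitem{IT} S. Ide, M. Takeo, \emph{Determination of constitutive relations of fault slip based on seismic wave analysis}, J. Geophys. Res. \textbf{102} (1997), 27379--27391.

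\bibitem{Lax} P. D. Lax, \emph{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. \textbf{24} (1957), 627--646.

\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

\bibitem{RLR} J. R. Rice, N. Lapusta, K. Ranjith, \emph{Rate and state dependent friction and the stability of sliding between elastically deformable solids}, J. Mech. Phys. Solids \textbf{49} (2001), 1865--1898.

\bibitem{Ru} A. Ruina, \emph{Slip instability and state variable friction laws}, J. Geophys. Res. \textbf{88} (1983), 10359--10370.

\bibitem{SF} P. Spudich, L. N. Frazer, \emph{Use of ray theory to calculate high-frequency radiation from earthquake sources having spatially variable rupture velocity and stress drop}, Bull. Seismol. Soc. Am. \textbf{74} (1984), 2061--2082.

\bibitem{SAD} V. Stiernstr\"om, M. Almquist, E. M. Dunham, \emph{Adjoint-based inversion for stress and frictional parameters in earthquake modeling}, arXiv:2310.12279.

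\end{thebibliography}
\end{document}
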